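\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\lrang}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\unr}{\mathrm{unr}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
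\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A short proof of the Iwasawa-type formula for graphs]
{A short proof of the Iwasawa-type asymptotic formula for multiple $\Z_p$-coverings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kataoka showed that, in a possibly ramified $\Z_p^d$-covering of connected graphs, the $p$-adic valuation of the complexity of the $n$-th layer is eventually a polynomial in $n$ and $p^n$, with leading coefficients given by the Jacobian Iwasawa module.
That proof rests on two theorems of Monsky and Cuoco--Monsky about $p$-adic power series.
We give a short self-contained proof that invokes neither.
The character group is cut into finitely many cells on each of which a power series has the same valuation as one of its terms, and the sum over a cell is computed by geometric series.
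\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and undirected, and may have loops and multiple edges.
The complexity $\kappa_X$ of a connected graph $X$ counts its spanning trees.
It is also the order of the Jacobian group $\Jac X$, and so it plays the role of the class number of a number field.

Fix a prime $p$, and let $\ord_p$ be the valuation on $\ol{\Q_p}$ with $\ord_p(p) = 1$.
Iwasawa \cite{Iwa59} proved that, along a $\Z_p$-extension of number fields, the valuation of the $n$-th class number is eventually of the form $\lambda n + \mu p^n + \nu$.
Our subject is the counterpart of this formula for $\Z_p^d$-coverings of graphs.

\subsection{Iwasawa-type asymptotic formula}

We give a new proof of the following theorem.
The invariants $l_0$ and $m_0$ are defined in Subsection \ref{ss:inv}, and coverings and their Jacobian groups in Subsection \ref{ss:cov}.

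\begin{thm}[{Kataoka \cite[Theorem 1.1]{Kat26}}]\label{thm:main}
Let $d \geq 1$, and let $X = X_0 \leftarrow X_1 \leftarrow X_2 \leftarrow \cdots$ be a $\Z_p^d$-covering $X_{\infty}/X$ of connected graphs, with arbitrary ramification.
Put
\[
\lambda = l_0(\Jac_{\Z_p} X_{\infty}), \qquad \mu = m_0(\Jac_{\Z_p} X_{\infty}).
\]
Then, for suitable $\lambda_1, \dots, \lambda_{d-1}, \mu_1, \dots, \mu_{d-1}, \nu \in \Q$ and all large $n$,
\[
\ord_p(\kappa_{X_n})
= (\lambda n + \mu p^n) p^{(d-1)n} + \sum_{i=1}^{d-1} (\lambda_i n + \mu_i p^n) p^{(d-1-i)n} + \nu.
\]
\end{thm}

Several cases were known before \cite{Kat26}.
Unramified coverings were treated by Gonet \cite{Gon22} and McGown--Valli\`eres \cite{MV24} for $d = 1$, and by DuBose--Valli\`eres \cite{DV23} and Kleine--M\"uller \cite{KlM24} for general $d$.
For ramified coverings, Gambheera--Valli\`eres \cite{GV24} settled the case $d = 1$, and Kundu--M\"uller \cite{KuM} found the two leading terms for general $d$.
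The paper \cite{Kat26} also contains a Kida-type formula and a construction of coverings with prescribed invariants; these are separate results, which we do not discuss.

\subsection{The method}

Most of the difficulty in the proof of \cite{Kat26} lies in two quoted results.
Monsky's theorem \cite[Theorem 5.6]{Mon81} on sums over semi-algebraic sets of characters gives the shape of the formula, and the Cuoco--Monsky theorem \cite[Theorem 1.7]{CM81} gives its leading coefficients.
To our knowledge, all earlier proofs for $d \geq 2$ depend on these two papers, even in the unramified case.

We replace both results by one decomposition (Proposition \ref{prop:partition}).
Given finitely many power series, the characters of $\Z_p^d$ can be partitioned into finitely many explicit cells, on each of which every one of the series has the valuation of its lexicographically first term.
This comes from the noetherian property and K\"onig's lemma.
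Summing over a cell gives the shape of the formula, and the first two entries of the lexicographic exponent give $\mu$ and $\lambda$.
Table \ref{tab:compare} compares the two proofs.
Apart from textbook algebra and K\"onig's lemma, we quote only the matrix-tree theorem.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l | l l}
 & Kataoka \cite{Kat26} & This paper \\ \hline
polynomial shape & Monsky's theorem & geometric series over cells \\
leading coefficients & Cuoco--Monsky theorem & the same cells \\
finite layers & exact sequences of Jacobians & a coefficient of a determinant
\end{tabular}
\caption{Ingredients of the two proofs}
\label{tab:compare}
\end{table}

Several of the ideas are borrowed.
The strategy of changing the basis of $\Z_p^d$, using compactness, and describing valuations piecewise by orders of roots of unity goes back to Monsky \cite{Mon81}, and our cells are particular semi-algebraic sets in his sense.
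Serban \cite[Section 2]{Ser18} uses a similar compactness argument to study zeros of power series at roots of unity.
What we contribute is a direct construction of disjoint cells carrying a lexicographic rule, which makes a general theory of semi-algebraic sets and a separate analysis of the leading terms unnecessary.
On the graph side we keep the plan of \cite{Kat26} and sort characters by their ramification, as Wan \cite{Wan19} did for function fields.
Proposition \ref{prop:product} is \cite[Proposition 4.4]{Kat26} with a shorter proof.
Proposition \ref{prop:Jac} follows \cite[Proposition 3.12 and Lemma 3.13]{Kat26} (see also \cite{KuM}), and is proved here for completeness.

\subsection{Structure of this paper}

Section \ref{sec:alg} constructs the cells and computes the sums over them.
Section \ref{sec:graphs} fixes the notation for graphs, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.

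\section{Preliminaries on algebra}\label{sec:alg}

Let $\Gamma \simeq \Z_p^d$, written multiplicatively, and put $\Gamma_n = \Gamma/\Gamma^{p^n}$ and $\Lambda = \Z_p[[\Gamma]]$.
A basis $\sigma_1, \dots, \sigma_d$ of $\Gamma$ identifies $\Lambda$ with the power series ring over $\Z_p$ in the variables $\sigma_i - 1$, and likewise for $\F_p[[\Gamma]]$.
Both rings are noetherian unique factorization domains.

We write $\wh{\Gamma}$ for the group of continuous characters $\Gamma \to \ol{\Q_p}^{\times}$ of finite order, so that $\wh{\Gamma_n} \subset \wh{\Gamma}$ consists of those of order at most $p^n$.
Each $\chi \in \wh{\Gamma}$ extends to a ring homomorphism on $\Lambda$.
For $S \subset \wh{\Gamma}$ and $f \in \Lambda$, put
\[
\Sigma_n(S, f) = \sum_{\chi \in S \cap \wh{\Gamma_n}, \ \chi(f) \neq 0} \ord_p(\chi(f)).
\]
A sequence indexed by $n$ is \emph{of Iwasawa type} if, for large $n$, it agrees with a $\Q$-linear combination of $p^{in}$ ($0 \leq i \leq d$) and $np^{in}$ ($0 \leq i \leq d-1$).
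This is the shape of the formula in Theorem \ref{thm:main}.

\subsection{The $l_0$- and $m_0$-invariants}\label{ss:inv}

If $\gamma \in \Gamma \setminus \Gamma^p$, then $\gamma$ belongs to a basis of $\Gamma$, so $\gamma - 1$ is a prime element of $\F_p[[\Gamma]]$.
We call such primes \emph{special}.

\begin{defn}[\cite{CM81}]\label{defn:inv}
For $0 \neq f \in \Lambda$, let $p^m$ be the largest power of $p$ dividing $f$.
Factor the reduction of $p^{-m}f$ in $\F_p[[\Gamma]]$ as
\begin{equation}\label{eq:factor}
\ol{p^{-m} f} = u \cdot (\gamma_1 - 1) \cdots (\gamma_l - 1),
\end{equation}
where each $\gamma_i \in \Gamma \setminus \Gamma^p$ and no special prime divides $u$.
We set $m_0(f) = m$ and $l_0(f) = l$.

For a finitely generated torsion $\Lambda$-module $M$, the invariants $m_0(M)$ and $l_0(M)$ are those of a generator of $\cha(M) = \prod_P P^{\length(M_P)}$, the product being over the primes of height one.
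\end{defn}

Localizing at these primes gives two standard facts: $l_0$ and $m_0$ are additive in short exact sequences, and the cokernel of a square matrix with determinant $f \neq 0$ has characteristic ideal $(f)$.

\subsection{Cells and leading exponents}\label{ss:cells}

\begin{defn}\label{defn:cell}
Suppose we are given
\begin{itemize}
\item a decomposition $\Gamma = \Delta \times \lrang{\sigma_1} \times \dots \times \lrang{\sigma_r}$ into closed subgroups, with $r \geq 0$ and $\lrang{\sigma_i} \simeq \Z_p$,
\item a character $\theta \in \wh{\Delta}$, whose order we call $p^{n_0}$, and
\item positive integers $N_1, \dots, N_r$.
\end{itemize}
For $\chi \in \wh{\Gamma}$ and $1 \leq i \leq r$, let $p^{n_i}$ be the order of $\chi(\sigma_i)$.
The \emph{cell} of dimension $r$ attached to these data is
\[
C = \{ \chi \in \wh{\Gamma} \mid \chi|_{\Delta} = \theta \text{ and } n_i \geq n_{i-1} + N_i \text{ for } 1 \leq i \leq r \}.
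\]
The data are regarded as part of the cell.
\end{defn}

A character $\chi \in C$ has order $p^{n_r}$.
Put $\eps_i = \eps_i(\chi) = 1/\varphi(p^{n_i})$ for $0 \leq i \leq r$, where $\varphi$ is Euler's function.
Then $\eps_0 \Z$ is the value group of $\Q_p(\theta)$, and $\eps_i = \ord_p(\chi(\sigma_i) - 1)$ for $i \geq 1$.
Moreover,
\begin{equation}\label{eq:gap}
\eps_{i-1}/\eps_i \geq p^{N_i - 1} \geq N_i \qquad (1 \leq i \leq r).
\end{equation}

View $f \in \Lambda$ as a power series in $T_i = \sigma_i - 1$ ($1 \leq i \leq r$) over $\Z_p[[\Delta]]$.
Applying $\theta$ to its coefficients gives $f^{\theta} \in \Z_p[\theta][[T_1, \dots, T_r]]$.
The \emph{exponent} of a nonzero term $a T_1^{j_1} \cdots T_r^{j_r}$ of $f^{\theta}$ is the tuple $(j_0, j_1, \dots, j_r) \in \Z_{\geq 0}^{r+1}$, where $\ord_p(a) = j_0 \eps_0$.

\begin{defn}\label{defn:adapted}
The \emph{leading exponent} $\ell_C(f)$ is the lexicographically smallest exponent of a term of $f^{\theta}$; we put $\ell_C(f) = \infty$ if $f^{\theta} = 0$.
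The cell $C$ is \emph{adapted} to $f$ if either $\ell_C(f) = \infty$, or $\ell_C(f) = (j_0, \dots, j_r)$ with $j_i < N_i$ for $1 \leq i \leq r$.
\end{defn}

If $g$ lies in the ideal generated by $g_1, \dots, g_s$, then each exponent occurring in $g^{\theta}$ is, entry by entry, at least some exponent occurring in some $g_i^{\theta}$.
Hence
\begin{equation}\label{eq:ideal}
g \in (g_1, \dots, g_s) \quad \Longrightarrow \quad \ell_C(g) \geq \min_i \ell_C(g_i).
\end{equation}

\begin{lem}\label{lem:val}
Let $C$ be adapted to $f$.
If $f^{\theta} = 0$, then $\chi(f) = 0$ for all $\chi \in C$.
Otherwise, with $\ell_C(f) = (j_0, \dots, j_r)$, every $\chi \in C$ satisfies $\chi(f) \neq 0$ and
\[
\ord_p(\chi(f)) = j_0 \eps_0 + j_1 \eps_1 + \dots + j_r \eps_r.
\]
\end{lem}

\begin{proof}
We obtain $\chi(f)$ by substituting $T_i = \chi(\sigma_i) - 1$ in $f^{\theta}$, which proves the first claim.
Suppose $f^{\theta} \neq 0$.
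A term with exponent $(j'_0, \dots, j'_r)$ acquires the valuation $\sum_i j'_i \eps_i$.
If it is not the leading term, let $k$ be the first index with $j'_k \neq j_k$, so that $j'_k > j_k$.
For $i \geq 1$, adaptedness and \eqref{eq:gap} give $j_i \eps_i \leq \eps_{i-1} - \eps_i$.
Therefore
\[
\sum_i (j'_i - j_i) \eps_i \geq \eps_k - \sum_{i > k} (\eps_{i-1} - \eps_i) = \eps_r > 0,
\]
and the leading term alone has the smallest valuation.
\end{proof}

For $d = 1$ this is the classical formula $\ord_p(f(\zeta - 1)) = \mu(f) + \lambda(f)/\varphi(p^n)$, valid for $\zeta$ of large order $p^n$.
The next proposition is the main step of the paper.

\begin{prop}\label{prop:partition}
For any finite set $\cF \subset \Lambda$, the set $\wh{\Gamma}$ is a disjoint union of finitely many cells, each adapted to every $f \in \cF$.
\end{prop}

\begin{proof}
A single character is a cell of dimension $0$, adapted to every $f$.
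So it suffices to partition the complement of a finite subset of $\wh{\Gamma}$.
We use induction on $d$, starting from the trivial case $d = 0$.

\emph{Step 1: one direction.}
Let $H \subset \Gamma$ be a closed subgroup with $\Gamma/H \simeq \Z_p$.
Choose $\sigma$ with $\Gamma = H \times \lrang{\sigma}$, and expand each $f \in \cF$ as
\[
f = \sum_{j \geq 0} f_j (\sigma - 1)^j, \qquad f_j \in \Z_p[[H]].
\]
As $\Z_p[[H]]$ is noetherian, there is $N = N_H \geq 1$ such that $f_j \in (f_0, \dots, f_{N-1})$ for all $f \in \cF$ and all $j$.
Put
\[
K_H = \{ \chi \in \wh{\Gamma} \mid (\text{order of } \chi(\sigma)) \geq p^N \cdot (\text{order of } \chi|_H) \}.
\]
By induction, $\wh{H}$ is a disjoint union of finitely many cells $C'$ adapted to all $f_j$ with $f \in \cF$ and $j < N$.
If $C'$ has dimension $r$, appending $\sigma_{r+1} = \sigma$ and $N_{r+1} = N$ to its data defines the cell
\[
C = \{ \chi \in K_H \mid \chi|_H \in C' \}.
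\]
These cells partition $K_H$.
If $\ell_C(f) \neq \infty$, then $\ell_C(f)$ is the smallest of the tuples $(\ell_{C'}(f_j), j)$, and by \eqref{eq:ideal} this minimum occurs for some $j < N$.
Since $C'$ is adapted to that $f_j$, the cell $C$ is adapted to $f$.

\emph{Step 2: finitely many directions suffice.}
It remains to find finitely many pairwise disjoint sets $K_H$ that cover all but finitely many characters.
Let $Z_H$ be the subgroup of order $p^{N_H}$ of $\wh{\Gamma/H} \simeq \Q_p/\Z_p$.
Then
\[
\chi \in K_H \iff Z_H \subset \lrang{\chi},
\]
because both sides say that $\chi$ has order $p^n$ with $n \geq N_H$ and that $\chi^{p^{n - N_H}}$ is trivial on $H$.

Let $\cB$ be the set of cyclic subgroups of $\wh{\Gamma}$ that contain no $Z_H$.
It is closed under taking subgroups and has finitely many members of each order.
If $\cB$ were infinite, K\"onig's lemma would give an infinite increasing chain in $\cB$.
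The union of the chain is isomorphic to $\Q_p/\Z_p$, so by duality it equals $\wh{\Gamma/H}$ for some $H$ as in Step 1.
Some member of the chain then contains $Z_H$, a contradiction.
Thus $\cB$ is finite, and the sets $K_H$ cover all but finitely many characters.

Now consider those groups $Z_H$ that are minimal under inclusion.
There are only finitely many, since in each of them the subgroup of index $p$ belongs to $\cB$.
Choose one $H$ for each such group.
The corresponding sets $K_H$ have the same union as the whole family.
They are pairwise disjoint because the subgroups of a cyclic $p$-group $\lrang{\chi}$ are totally ordered by inclusion.
\end{proof}

\subsection{Sums over cells}\label{ss:sums}

For a cell $C$ of dimension $r$ and $0 \leq k \leq r$, put
\[
W_k(n) = \sum_{\chi \in C \cap \wh{\Gamma_n}} \eps_k(\chi).
\]
In particular, $W_0(n) = \eps_0 \cdot \#(C \cap \wh{\Gamma_n})$.

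\begin{lem}\label{lem:sum}
The sequence $W_k(n)$ is of Iwasawa type.
It is $O(p^{(d-1)n})$ unless $r = d$ and $k \leq 1$.
\end{lem}

\begin{proof}
The gaps $g_i = n_i - n_{i-1}$ range independently over the integers $g_i \geq N_i$.
There are $\varphi(p^{n_1}) \cdots \varphi(p^{n_r})$ characters in $C$ with given gaps, and each has order $p^{n_0 + g_1 + \dots + g_r}$.
Their total contribution to $W_k$ is a fixed rational multiple of $p^{n_1 + \dots + n_r - n_k}$, hence of $\prod_i p^{e_i g_i}$, where $e_i = r - i$ for $i \leq k$ and $e_i = r - i + 1$ for $i > k$.
So there are $c \in \Q$ and a polynomial $Q(x) \in \Q[x]$ with
\[
\sum_{n \geq 0} W_k(n) x^n
= \frac{c\, x^{n_0}}{1 - x} \prod_{i=1}^r \sum_{g \geq N_i} (p^{e_i} x)^g
= \frac{Q(x)}{(1 - p^{r-k} x) \prod_{i=0}^{r-1} (1 - p^i x)}.
\]
By partial fractions, $W_k(n)$ is eventually a $\Q$-linear combination of the $p^{in}$ with $0 \leq i < r$ and one more sequence, namely $p^{rn}$ if $k = 0$ and $np^{(r-k)n}$ if $k \geq 1$.
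Both claims follow.
\end{proof}

Part (2) of the next proposition recovers \cite[Theorem 1.7]{CM81}.

\begin{prop}\label{prop:sum}
Let $f \in \Lambda$.
\begin{itemize}
\item[(1)]
If $C$ is a cell adapted to $f$, then $\Sigma_n(C, f)$ is of Iwasawa type, and it is $O(p^{(d-1)n})$ when $\dim C < d$.
\item[(2)]
If $f \neq 0$, then $\Sigma_n(\wh{\Gamma}, f) = m_0(f) p^{dn} + l_0(f) n p^{(d-1)n} + O(p^{(d-1)n})$.
\end{itemize}
\end{prop}

\begin{proof}
(1)
By Lemma \ref{lem:val}, the sum is either $0$ or $\sum_k j_k W_k(n)$, where $\ell_C(f) = (j_0, \dots, j_r)$.
Now apply Lemma \ref{lem:sum}.

(2)
Keep the notation of \eqref{eq:factor}, and partition $\wh{\Gamma}$ into finitely many cells adapted to $f, \gamma_1 - 1, \dots, \gamma_l - 1$.
We claim that each cell $C$ satisfies
\begin{equation}\label{eq:compare}
\Sigma_n(C, f) = m \cdot \#(C \cap \wh{\Gamma_n}) + \sum_{i=1}^l \Sigma_n(C, \gamma_i - 1) + O(p^{(d-1)n}).
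\end{equation}
If $\dim C < d$, every term is $O(p^{(d-1)n})$.
If $\dim C = d$, then $\Delta$ is trivial, so $\eps_0 = 1$ and $h^{\theta} = h$ for all $h \in \Lambda$.
For $h \neq 0$, the first two entries of $\ell_C(h)$ are thus $m_0(h)$ and the multiplicity $j_1(h)$ of the special prime $\sigma_1 - 1$ in $\ol{p^{-m_0(h)} h}$.
If $C$ is adapted to $h$, Lemmas \ref{lem:val} and \ref{lem:sum} give
\[
\Sigma_n(C, h) = m_0(h) \cdot \#(C \cap \wh{\Gamma_n}) + j_1(h) W_1(n) + O(p^{(d-1)n}).
\]
We have $m_0(\gamma_i - 1) = 0$, and $j_1(f) = \sum_i j_1(\gamma_i - 1)$ by \eqref{eq:factor}.
This proves \eqref{eq:compare}.

Sum \eqref{eq:compare} over all cells.
The result follows, since $\# \wh{\Gamma_n} = p^{dn}$ and
\[
\Sigma_n(\wh{\Gamma}, \gamma_i - 1) = p^{(d-1)n} \sum_{\zeta^{p^n} = 1,\ \zeta \neq 1} \ord_p(\zeta - 1) = n p^{(d-1)n}. \qedhere
\]
\end{proof}

\section{Preliminaries on graphs}\label{sec:graphs}

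\subsection{Graphs, coverings, and Jacobian groups}\label{ss:cov}

A graph $Y$ has a vertex set $V_Y$ and a set $\bE_Y$ of oriented edges, in which each edge appears with both orientations.
An edge $e$ runs from $s(e)$ to $t(e)$.
The Laplacian acts on $\Div Y = \bigoplus_{v \in V_Y} \Z v$ by
\[
\cL_Y(v) = \sum_{e \in \bE_Y,\ s(e) = v} (v - t(e)).
\]
Its cokernel is $\Pic Y$.
For connected $Y$, the group $\Jac Y$ is the kernel of the degree map $\Pic Y \to \Z$, which sends each vertex to $1$.

The matrix-tree theorem states that, for connected $Y$, every principal minor of $\cL_Y$ of size $\# V_Y - 1$ equals $\kappa_Y$.
As $\det \cL_Y = 0$, it follows that every diagonal matrix $M$ satisfies
\begin{equation}\label{eq:tree}
\det(\cL_Y + x M) = \kappa_Y \tr(M)\, x + (\text{terms of higher degree in } x).
\end{equation}

A \emph{$\Z_p^d$-covering} $X_{\infty}/X$ is a tower $X = X_0 \leftarrow X_1 \leftarrow \cdots$ of graphs with compatible actions of $\Gamma$, such that $\Gamma$ acts on $X_n$ through $\Gamma_n$, the action of $\Gamma_n$ on $\bE_{X_n}$ is free, and $X_{n+1} \to X_n$ is the quotient by $\Gamma^{p^n}$.
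Vertices may have non-trivial stabilizers; this is the ramification.
From now on all $X_n$ are connected, and we set
\[
\Jac_{\Z_p} X_{\infty} = \varprojlim_n (\Z_p \otimes \Jac X_n), \qquad
\Pic_{\Z_p} X_{\infty} = \varprojlim_n (\Z_p \otimes \Pic X_n),
\]
with transition maps induced by the maps on vertices.

\subsection{The Laplacians of the layers}\label{ss:Lap}

We recall the usual description of the tower by voltages (cf.\ \cite{GV24}, \cite[Section 3]{Kat26}).
Above each $v \in V_X$ choose a compatible system of vertices $\wtil{v}$, and let $I_v \subset \Gamma$ be its stabilizer.
Above each $e \in \bE_X$ choose a compatible system of edges starting at $\wtil{s(e)}$.
It ends at $\alpha(e) \wtil{t(e)}$ for some $\alpha(e) \in \Gamma$.

Let $I_{v,n}$ be the image of $I_v$ in $\Gamma_n$.
Since each layer is a quotient of the next, this is the stabilizer of the chosen vertex of $X_n$, which we again call $v$.
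Thus $\Div X_n = \bigoplus_{v \in V_X} \Z[\Gamma_n/I_{v,n}] v$, and $X_n$ has one edge from $\gamma s(e)$ to $\gamma \alpha(e) t(e)$ for each $(\gamma, e) \in \Gamma_n \times \bE_X$.
Define a $\Lambda$-linear endomorphism $L$ of $\bigoplus_{v \in V_X} \Lambda v$ by
\[
L(v) = \sum_{e \in \bE_X,\ s(e) = v} (v - \alpha(e) t(e)).
\]
The edges of $X_n$ starting at $v$ are the pairs $(\gamma, e)$ with $s(e) = v$ and $\gamma \in I_{v,n}$.
Hence, in $\Div X_n$,
\begin{equation}\label{eq:Lap}
\cL_{X_n}(v) = \omega_{v,n} L(v), \qquad \text{where } \omega_{v,n} = \sum_{\gamma \in I_{v,n}} \gamma.
\end{equation}

For $V \subset V_X$, let $L_V$ be the principal submatrix of $L$ indexed by $V$, and put $D_V = \det L_V \in \Lambda$, with $D_{\emptyset} = 1$.
For $\chi \in \wh{\Gamma}$, set
\[
V^{\chi} = \{ v \mid \chi(I_v) = 1 \}, \qquad V^{\unr} = \{ v \mid I_v = 1 \}, \qquad D = D_{V^{\unr}}.
\]
Finally, let $r_v$ be the $\Z_p$-rank of $I_v$, and let $p^{a_v}$ be the order of the torsion subgroup of $\Gamma/I_v$.
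In a suitable basis of $\Gamma$, the group $I_v$ is generated by $\sigma_i^{p^{b_i}}$ ($1 \leq i \leq r_v$), with $\sum_i b_i = a_v$.
Therefore
\begin{equation}\label{eq:index}
m_{v,n} := \# I_{v,n} = p^{r_v n - a_v} \qquad \text{for large } n.
\end{equation}

\section{Iwasawa-type asymptotic formula}\label{sec:proof}

We express both $\kappa_{X_n}$ and the invariants of $\Jac_{\Z_p} X_{\infty}$ through the determinants $D_V$, and then apply Section \ref{sec:alg}.

\subsection{Formula for the finite layers}

\begin{prop}\label{prop:product}
For every $n \geq 0$,
\[
p^{dn} \kappa_{X_n} = \kappa_X \prod_{v \in V_X} m_{v,n}^{p^{dn}/m_{v,n}} \prod_{\chi \in \wh{\Gamma_n},\ \chi \neq 1} \chi(D_{V^{\chi}}).
\]
In particular, $\chi(D_{V^{\chi}}) \neq 0$ for all $\chi \neq 1$, and $D \neq 0$.
\end{prop}

\begin{proof}
Let $M$ be the diagonal operator on $\Div X_n$ that multiplies the vertices above $v$ by $m_{v,n}$.
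There are $p^{dn}/m_{v,n}$ such vertices, so $\tr M = p^{dn} \# V_X$, and $\det M$ is the first product in the statement.

Let $e_{\chi}$ be the idempotent of $\chi \in \wh{\Gamma_n}$.
The $\chi$-component of $\ol{\Q_p} \otimes \Div X_n$ has the basis $e_{\chi} v$ ($v \in V^{\chi}$).
By \eqref{eq:Lap}, the Laplacian acts on it as $\chi(L_{V^{\chi}}) M$.
Hence
\[
\det(\cL_{X_n} + x M) = \det M \prod_{\chi \in \wh{\Gamma_n}} \det(\chi(L_{V^{\chi}}) + x).
\]
The factor for $\chi = 1$ is $\det(\cL_X + x)$.
Applying \eqref{eq:tree} to $X_n$ and to $X$, and comparing the coefficients of $x$, gives the formula.

Its left side is nonzero, so $\chi(D_{V^{\chi}}) \neq 0$ for $\chi \neq 1$.
For $v \notin V^{\unr}$, the proportion of characters of $\Gamma_n$ that are trivial on $I_v$ is $1/m_{v,n}$, which tends to $0$.
So $V^{\chi} = V^{\unr}$ for some $\chi \neq 1$, and thus $D \neq 0$.
\end{proof}

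\subsection{Invariants of the Jacobian group}

Let $\delta_{d,1}$ be $1$ if $d = 1$ and $0$ otherwise.

\begin{prop}\label{prop:Jac}
The $\Lambda$-module $\Jac_{\Z_p} X_{\infty}$ is finitely generated and torsion, with
\[
m_0(\Jac_{\Z_p} X_{\infty}) = m_0(D), \qquad
l_0(\Jac_{\Z_p} X_{\infty}) = l_0(D) + \sum_{v :\, r_v = 1} p^{a_v} - \delta_{d,1}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:Lap}, the image $R_n$ of the Laplacian in $\Z_p \otimes \Div X_n$ is generated over $\Lambda$ by the elements $\omega_{v,n} L(v)$.
Let $R'_n$ be the submodule generated by those with $v \in V^{\unr}$, for which $\omega_{v,n} = 1$.
The projection from level $n'$ to level $n$ sends $\omega_{v,n'}$ to $(m_{v,n'}/m_{v,n}) \omega_{v,n}$.
For $v \notin V^{\unr}$, this ratio tends to $0$ in $\Z_p$ as $n' \to \infty$.
Since $R'_n$ is closed, we get $\varprojlim R_n = \varprojlim R'_n$.
Inverse limits of compact modules are exact, so
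\[
\Pic_{\Z_p} X_{\infty} = \Bigl( \bigoplus_{v \in V_X} \Z_p[[\Gamma/I_v]] v \Bigr) \Big/ \sum_{v \in V^{\unr}} \Lambda L(v).
\]
As $D \neq 0$, a combination of these relations whose $V^{\unr}$-coordinates all vanish is zero.
This gives the first of the following exact sequences, and the degree map gives the second:
\begin{gather*}
0 \to \bigoplus_{v \notin V^{\unr}} \Z_p[[\Gamma/I_v]] \to \Pic_{\Z_p} X_{\infty} \to \Cok(L_{V^{\unr}}) \to 0, \\
0 \to \Jac_{\Z_p} X_{\infty} \to \Pic_{\Z_p} X_{\infty} \to \Z_p \to 0.
\end{gather*}
All the modules are therefore finitely generated and torsion, and $\cha(\Cok(L_{V^{\unr}})) = (D)$.

In the basis used for \eqref{eq:index}, the module $\Z_p[[\Gamma/I_v]]$ is the quotient of $\Lambda$ by the elements $\sigma_i^{p^{b_i}} - 1$ ($1 \leq i \leq r_v$).
If $r_v \geq 2$, they generate an ideal of height at least two, so $(l_0, m_0) = (0, 0)$.
If $r_v = 1$, the single generator reduces modulo $p$ to $(\sigma_1 - 1)^{p^{a_v}}$, so $(l_0, m_0) = (p^{a_v}, 0)$.
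The same computation with $\Gamma$ in place of $I_v$ gives $(l_0, m_0) = (\delta_{d,1}, 0)$ for $\Z_p$.
Additivity completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:product} and \eqref{eq:index}, for large $n$ we have $\ord_p(\kappa_{X_n}) = A(n) + B(n)$, where
\begin{align*}
A(n) &= \ord_p(\kappa_X) - dn + \sum_{v \notin V^{\unr}} (r_v n - a_v) p^{a_v} p^{(d - r_v)n}, \\
B(n) &= \sum_{\chi \in \wh{\Gamma_n},\ \chi \neq 1} \ord_p(\chi(D_{V^{\chi}})).
\end{align*}
The sequence $A(n)$ is visibly of Iwasawa type, and
\[
A(n) = \Bigl( \sum_{v :\, r_v = 1} p^{a_v} - \delta_{d,1} \Bigr) n p^{(d-1)n} + O(p^{(d-1)n}).
\]

To treat $B(n)$, choose a $\Z_p$-basis of each $I_v$.
By Proposition \ref{prop:partition}, we can partition $\wh{\Gamma}$ into finitely many cells adapted to all the $D_V$ and to $\tau - 1$ for every chosen basis element $\tau$.
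By Lemma \ref{lem:val}, on each cell $C$ the value $\chi(\tau) - 1$ is either always zero or never zero, and it is never zero if $\dim C = d$.
So $V^{\chi}$ is a fixed set $V(C)$ for $\chi \in C$, and $V(C) = V^{\unr}$ if $\dim C = d$.

The value $\chi(D_{V^{\chi}})$ is nonzero for $\chi \neq 1$, and equals $\det \cL_X = 0$ for $\chi = 1$.
Hence
\[
B(n) = \sum_C \Sigma_n(C, D_{V(C)}),
\]
which is of Iwasawa type by Proposition \ref{prop:sum}(1).
Replacing each $D_{V(C)}$ by $D$ affects only cells of dimension less than $d$.
Both parts of Proposition \ref{prop:sum} then give
\[
B(n) = \Sigma_n(\wh{\Gamma}, D) + O(p^{(d-1)n}) = m_0(D) p^{dn} + l_0(D) n p^{(d-1)n} + O(p^{(d-1)n}).
\]
Thus $\ord_p(\kappa_{X_n})$ is of Iwasawa type, and by Proposition \ref{prop:Jac} its coefficients of $p^{dn}$ and $np^{(d-1)n}$ are $\mu$ and $\lambda$.
\qed

\begin{thebibliography}{99}

\bibitem{CM81}
A.~A.~Cuoco and P.~Monsky,
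\emph{Class numbers in $\Z_p^d$-extensions},
Math. Ann. \textbf{255} (1981), 235--258.

\bibitem{DV23}
S.~DuBose and D.~Valli\`eres,
\emph{On $\Z_{\ell}^d$-towers of graphs},
Algebr. Comb. \textbf{6} (2023).

\bibitem{GV24}
R.~Gambheera and D.~Valli\`eres,
\emph{Iwasawa theory for branched $\Z_p$-towers of finite graphs},
Doc. Math. \textbf{29} (2024).

\bibitem{Gon22}
S.~R.~Gonet,
\emph{Iwasawa theory of Jacobians of graphs},
Algebr. Comb. \textbf{5} (2022).

\bibitem{Iwa59}
K.~Iwasawa,
\emph{On $\Gamma$-extensions of algebraic number fields},
Bull. Amer. Math. Soc. \textbf{65} (1959), 183--226.

\bibitem{Kat26}
T.~Kataoka,
\emph{An Iwasawa-type asymptotic formula for multiple $\Z_p$-coverings of graphs},
arXiv:2606.03579.

\bibitem{KlM24}
S.~Kleine and K.~M\"uller,
\emph{On the growth of the Jacobians in $\Z_p^l$-voltage covers of graphs},
Algebr. Comb. \textbf{7} (2024).

\bibitem{KuM}
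D.~Kundu and K.~M\"uller,
\emph{Iwasawa theory of graphs and their duals},
arXiv:2410.11704.

\bibitem{MV24}
K.~McGown and D.~Valli\`eres,
\emph{On abelian $\ell$-towers of multigraphs III},
Ann. Math. Qu\'e. \textbf{48} (2024).

\bibitem{Mon81}
P.~Monsky,
\emph{On $p$-adic power series},
Math. Ann. \textbf{255} (1981), 217--227.

\bibitem{Ser18}
V.~Serban,
\emph{An infinitesimal $p$-adic multiplicative Manin--Mumford conjecture},
J. Th\'eor. Nombres Bordeaux \textbf{30} (2018); arXiv:1607.01428.

\bibitem{Wan19}
D.~Wan,
\emph{Class numbers and $p$-ranks in $\Z_p^d$-towers},
J. Number Theory \textbf{203} (2019), 139--154.

\end{thebibliography}

\end{document}
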